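\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator*{\Res}{Res}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\E}{\mathbf E}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Intersection numbers of spectral curves\\ from one test function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eynard's formula, which writes the symplectic invariants of a spectral curve with one branchpoint as intersection numbers. We view the Witten--Kontsevich recursion as an identity valid for every test function, and apply it to a single function $e^Q$, where $Q$ is quadratic and is read off from the curve. By the chain rule, the result is the integrand of the topological recursion, and one residue finishes the proof. Nothing about the invariants is used except their definition. The argument also covers the invariants $F_g$ and curves with several branchpoints.
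\end{abstract}

\section{Introduction}

Eynard and Orantin \cite{EO} attached to each spectral curve a family of differential forms $W_n^{(g)}$ and of numbers $F_g$, computed by a recursion on residues. For the curve $y=\sqrt x$, these forms generate the intersection numbers of $\psi$ classes. This is a restatement of the Witten--Kontsevich theorem \cite{Wi,Ko,DVV}.

Eynard \cite{E1} then found what they compute for an arbitrary curve with one branchpoint. His result, stated in full as theorem \ref{thmain} below, is
\[
W_n^{(g)}(z_1,\dots,z_n)=2^{3g-3+n}\sum_{d_1,\dots,d_n}\prod_i d\xi_{d_i}(z_i)\,
\Big\langle e^{\frac12\sum_\delta l_{\delta*}\hat B(\psi,\psi')}\,e^{\sum_k\tilde t_k\kappa_k}\prod_i\psi_i^{d_i}\Big\rangle_{g,n}.
\]

Three kinds of proof are known. Eynard starts from the previously established case of the trivial Bergman kernel, and derives, by induction through the recursion, a differential equation for the dependence on the kernel. Kostov and Orantin \cite{KO}, and Dunin-Barkowski, Orantin, Shadrin and Spitz \cite{DOSS}, compare two expansions in graphs. The third route conjugates the Virasoro operators by a shift and by the exponential of a second order differential operator, as in Givental's theory \cite{Gi}. It then identifies the resulting constraints with the topological recursion. Versions of this route appear in Milanov's work \cite{Mi}, in the theory of Airy structures \cite{KS,ABCO,BBCCN}, and in the recent paper of Xiong and Zhou \cite{XZ}, which extends a one-branchpoint proof by Zhou.

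Our proof is closest to the third route, but replaces the conjugation and the comparison of constraints by one substitution. We put the form $y\,dx$, the Bergman kernel and also the points $z_1,\dots,z_n$ into a quadratic expression $Q$, and use $e^Q$ as a test function in the Witten--Kontsevich recursion. The only computation is then the chain rule for a derivation $D$,
\[
D^2e^Q=\big((DQ)^2+D^2Q\big)\,e^Q ,
\]
and it produces the integrand of the topological recursion, unstable terms included.

The ingredients have a history. Apart from its dependence on the $z_i$, the function $e^Q$ is the state $\langle\Sigma|$ of \cite{KO}, and inserting it is the transpose of the conjugation just mentioned. The final residue is the usual passage from loop equations to the recursion \cite{BEO,BS}. The exchange of $\kappa$ classes for marked points comes from \cite{KMZ,MZ}, and we reprove it in the appendix. Our contribution is the shorter argument. Like the proofs above, it takes the Witten--Kontsevich theorem as input, and it needs that theorem only for $\psi$ classes.

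\section{Symplectic invariants of spectral curves}

\subsection{Spectral curves and branchpoints}

\begin{definition}
A spectral curve $(\mathcal C,x,y,B)$ consists of a Riemann surface $\mathcal C$, two holomorphic functions $x,y$ on it, and a Bergman kernel $B$. The latter is a symmetric bidifferential, holomorphic off the diagonal, such that $B(z,z')-dz\,dz'/(z-z')^2$ is holomorphic in any local coordinate.
\end{definition}

The zeros of $dx$ are called branchpoints. We assume that each branchpoint $a$ is regular, which means that the zero is simple and $dy(a)\neq0$. Unless stated otherwise, there is only one.

Near $a$ we use the coordinate $\zeta=\sqrt{x(z)-x(a)}$, and $\bar z$ denotes the point with coordinate $-\zeta$. With $\mathring B(z,z')=d\zeta\,d\zeta'/(\zeta-\zeta')^2$, we expand
\begin{equation}
y\,dx=\sum_{k\ge1}\eta_k\,\zeta^k d\zeta,\qquad
B(z,z')=\mathring B(z,z')+\sum_{k,l\ge0}B_{k,l}\,\zeta^k\zeta'^{\,l}\,d\zeta\,d\zeta' .
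\end{equation}
We set $c=\eta_2$, which is nonzero by regularity. For any $z\ne a$, expanding in $z'$ alone defines 1-forms $b_k$:
\begin{equation}\label{bk}
B(z,z')=\sum_{k\ge0}b_k(z)\,\zeta'^{\,k}d\zeta',\qquad
b_k(z)=\Big(\frac{k+1}{\zeta^{k+2}}+\sum_{l\ge0}B_{k,l}\,\zeta^l\Big)d\zeta\quad\text{for $z$ near $a$.}
\end{equation}

\subsection{Symplectic invariants}

\begin{definition}[\cite{EO}]
Put $W_1^{(0)}=y\,dx$ and $W_2^{(0)}=B$. For $2g-1+n>0$ and $J=\{z_1,\dots,z_n\}$, put
\begin{multline}\label{TR}
W_{n+1}^{(g)}(z_0,J)=\sum_a\Res_{z\to a}K(z_0,z)\Big[W_{n+2}^{(g-1)}(z,\bar z,J)\\
+\sum_{h=0}^g\sideset{}{'}\sum_{I\subset J}W^{(h)}_{1+|I|}(z,I)\,W^{(g-h)}_{1+n-|I|}(\bar z,J\setminus I)\Big].
\end{multline}
The prime removes the two terms containing $W_1^{(0)}$, and
\[
K(z_0,z)=\frac{\int_{\bar z}^{z}B(z_0,\cdot)}{2\,(y(z)-y(\bar z))\,dx(z)} .
\]
For $g\ge2$, with $\Phi$ a local primitive of $y\,dx$, put
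\begin{equation}\label{Fg}
F_g=W_0^{(g)}=\frac1{2-2g}\sum_a\Res_{z\to a}\Phi(z)\,W_1^{(g)}(z).
\end{equation}
\end{definition}

Since $c\neq0$, the kernel $K$ has at most a simple pole at $z=a$.

\section{Intersection numbers}

\subsection{Definitions}

For $2g-2+n>0$, the moduli space $\Mbar_{g,n}$ of stable curves has dimension $d_{g,n}=3g-3+n$. We write $\langle\,\cdot\,\rangle_{g,n}$ for integration over it, and $\psi_i$ for the first Chern class of the cotangent line at the $i$th marked point. If $\pi:\Mbar_{g,n+1}\to\Mbar_{g,n}$ forgets the last point, then $\kappa_k=\pi_*\psi_{n+1}^{k+1}$. We use the standard relations \cite{AC}
\begin{equation}\label{ACrel}
\kappa_0=2g-2+n,\qquad \pi^*\kappa_k=\kappa_k-\psi_{n+1}^k,\qquad
\psi_{n+1}\,\pi^*\psi_i=\psi_{n+1}\,\psi_i\quad(i\le n).
\end{equation}
For a power series $f=\sum_kf_k\psi^k$ we write $\kappa_f=\sum_kf_k\kappa_k$.

Given numbers $\tilde t_k$, $k\ge0$, and a symmetric series $\hat B(\psi,\psi')=\sum_{k,l}\hat B_{k,l}\psi^k\psi'^{\,l}$, let
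\[
\Lambda=e^{\frac12\sum_\delta l_{\delta*}\hat B(\psi,\psi')}\;e^{\sum_k\tilde t_k\kappa_k}.
\]
As in \cite{E1}, the $m$th power of $\sum_\delta l_{\delta*}$ creates $m$ nodes in all stable ways. Explicitly,
\begin{equation}\label{graphs}
\Big\langle\Lambda\prod_i\psi_i^{d_i}\Big\rangle_{g,n}
=\sum_{m\ge0}\frac1{2^m\,m!}\sum_\Gamma\int_{\prod_v\Mbar_{g_v,n_v}}
\prod_v e^{\sum_k\tilde t_k\kappa_k}\prod_{e=1}^m\hat B(\psi_e,\psi'_e)\prod_{i=1}^n\psi_i^{d_i}.
\end{equation}
Here $\Gamma$ runs over the connected stable graphs of genus $g$ with $n$ numbered legs and $m$ numbered, oriented edges. Such a graph is a grouping of the $n$ legs and $2m$ half-edges into vertices $v$. Each vertex has a valence $n_v$ and a genus $g_v$ with $2g_v-2+n_v>0$, and
\begin{equation}\label{euler}
\sum_v(2g_v-2+n_v)=2g-2+n,\qquad\text{hence}\qquad m+\sum_vd_{g_v,n_v}=d_{g,n}.
\end{equation}
The classes $\psi_e,\psi_e'$ sit at the two ends of the edge $e$. The sum \eqref{graphs} is finite.

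\subsection{The known case}

Let the symbol $p_d$ stand for a marked point carrying $(2d-1)!!\,\psi^d$, where $(-1)!!=1$:
\[
\langle p_{d_1}\cdots p_{d_n}\rangle_g=\Big\langle\prod_i(2d_i-1)!!\,\psi_i^{d_i}\Big\rangle_{g,n}.
\]
Unstable brackets are zero, and $p_{-1}=0$. For $I\subset S=\{1,\dots,n\}$, write $p_I=\prod_{i\in I}p_{d_i}$.

\begin{theorem}[Witten--Kontsevich \cite{Wi,Ko}, in the form of \cite{DVV}]\label{thWK}
One has $\langle p_0^3\rangle_0=1$ and $\langle p_1\rangle_1=\frac1{24}$. In every other case, for $d\ge0$,
\begin{multline*}
(2d+1)\langle p_d\,p_S\rangle_g=\sum_{j\in S}(2d+2d_j-1)\langle p_{d+d_j-1}\,p_{S\setminus\{j\}}\rangle_g\\
+\frac12\sum_{k+l=d-2}(2k+1)(2l+1)\Big[\langle p_kp_l\,p_S\rangle_{g-1}
+\sum_{h,\,I\subset S}\langle p_k\,p_I\rangle_h\langle p_l\,p_{S\setminus I}\rangle_{g-h}\Big].
\end{multline*}
\end{theorem}

In the two exceptional cases the right hand side is zero. This theorem and \eqref{ACrel} are the only results that we quote.

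\subsection{Main theorem}

Let $\gamma$ be the steepest descent path $\zeta\in\mathbb R$, oriented by increasing $\zeta$. If the integrand has a pole without residue at $a$, the path passes on either side of it. Laplace integrals along $\gamma$ stand for their asymptotic series at large parameter, which are obtained by integrating the expansion in $\zeta$ term by term.

\begin{theorem}[Eynard {\cite[Theorem 3.3]{E1}}]\label{thmain}
For a spectral curve with a single branchpoint $a$, define $\tilde t_k$, $\hat B_{k,l}$ and $d\xi_d$ by
\begin{align*}
e^{-\sum_k\tilde t_ku^{-k}}&=\frac{2u^{3/2}e^{ux(a)}}{\sqrt\pi}\int_\gamma e^{-ux}\,y\,dx,\\
\sum_{k,l}\hat B_{k,l}\,u^{-k}v^{-l}&=\frac{\sqrt{uv}\,e^{(u+v)x(a)}}{2\pi}\int_\gamma\int_\gamma e^{-ux(z)-vx(z')}\,(B-\mathring B)(z,z'),\\
d\xi_d(z)&=-\frac{(2d-1)!!}{2^d}\Res_{z'\to a}\frac{B(z,z')}{(x(z')-x(a))^{d+1/2}} .
\end{align*}
Then, for all $g,n\ge0$ with $2g-2+n>0$,
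\begin{equation}\label{main}
\boxed{\;W_n^{(g)}(z_1,\dots,z_n)=2^{d_{g,n}}\sum_{d_1+\dots+d_n\le d_{g,n}}\ \prod_id\xi_{d_i}(z_i)\ \Big\langle\Lambda\prod_i\psi_i^{d_i}\Big\rangle_{g,n}.\;}
\end{equation}
The case $n=0$ reads $F_g=2^{3g-3}\langle\Lambda\rangle_{g,0}$. The Laplace transform of \eqref{main} is
\begin{multline}\label{mainL}
\int_{\gamma^n}\prod_i\sqrt{\frac{\mu_i}\pi}\,e^{-\mu_i(x(z_i)-x(a))}\;W_n^{(g)}(z_1,\dots,z_n)\\
=2^{d_{g,n}+n}\Big\langle\Lambda\prod_i\Big(\frac{\mu_i}{1+\mu_i\psi_i}-\sum_{k,l}\hat B_{k,l}\,\mu_i^{-k}\psi_i^l\Big)\Big\rangle_{g,n}.
\end{multline}
\end{theorem}

\begin{remark}
Formula \eqref{mainL} corrects two misprints in the corresponding display of \cite{E1}. There the coefficients $\hat B_{k,l}$ are missing from the exponent of $\Lambda$, and the last sum has a plus sign. The minus sign is forced by \eqref{main}, because $d\xi_0=-(\zeta^{-2}+B_{0,0}+\cdots)d\zeta$ has transform $2\mu-B_{0,0}+\cdots$.
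\end{remark}

The proof is in section \ref{secproof}.

\subsection{An example}

For $(g,n)=(1,1)$ there are two graphs: a vertex of genus one, and a vertex of genus zero with a loop. We have $e^{\tilde t_0}=1/c$, $\tilde t_1=-3\eta_4/(2c)$, $\hat B_{0,0}=B_{0,0}/2$, $d\xi_0=-b_0$ and $d\xi_1=-b_2/2$. So \eqref{main} says
\[
W_1^{(1)}=\frac2c\Big(\frac{d\xi_1+\tilde t_1\,d\xi_0}{24}+\frac{\hat B_{0,0}}2\,d\xi_0\Big)
=-\frac{b_2}{24c}+\Big(\frac{\eta_4}{8c^2}-\frac{B_{0,0}}{2c}\Big)b_0 .
\]
This agrees with the residue prescribed by \eqref{TR}, which is
\[
-\Res_{\zeta\to0}\ \frac{b_0+b_2\zeta^2/3+\cdots}{2\zeta\,(c+\eta_4\zeta^2+\cdots)}\Big(\frac1{4\zeta^2}+B_{0,0}+\cdots\Big)d\zeta .
\]

\section{Several branchpoints}

Suppose that there are finitely many branchpoints. Each has its own $\tilde t_{a,k}$ and $d\xi_{a,d}$. Each pair has a series $\hat B^{a,a'}$, obtained by integrating over $\gamma_a\times\gamma_{a'}$, with $\mathring B$ subtracted only when $a=a'$.

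\begin{theorem}[\cite{E1,E2}]\label{thmulti}
Formula \eqref{main} remains true if one also sums over a choice of branchpoint $a(v)$ for each vertex $v$ in \eqref{graphs}. The vertex $v$ then uses $\tilde t_{a(v),k}$, its legs use $d\xi_{a(v),d}$, and an edge from $v$ to $v'$ uses $\hat B^{a(v),a(v')}$.
\end{theorem}

The proof only adds an index to that of theorem \ref{thmain}; see section \ref{secmulti}.

\section{Proof of the main theorem}\label{secproof}

Let $V_n^{(g)}$ be the right hand side of \eqref{main}, and set $V_1^{(0)}=y\,dx$ and $V_2^{(0)}=B$. We show that the $V_n^{(g)}$ satisfy \eqref{TR} and \eqref{Fg}.

\subsection{Evaluating the Laplace transforms}

Positive odd powers of $\zeta$ integrate to zero, and
\[
\sqrt{u/\pi}\int_\gamma e^{-u\zeta^2}\zeta^{2d}\,d\zeta=(2d-1)!!\,(2u)^{-d}\qquad(d\in\mathbb Z),
\]
where $(-2k-1)!!=(-1)^k/(2k-1)!!$. The definitions in theorem \ref{thmain} therefore amount to
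\begin{align}
\sum_dd\xi_d(z)\,(2\psi)^d&=-\sum_{d\ge0}b_{2d}(z)\,(2d-1)!!\,\psi^d,\label{leg}\\
2\hat B(2\psi,2\psi')&=\sum_{k,l\ge0}B_{2k,2l}\,(2k-1)!!\,\psi^k\,(2l-1)!!\,\psi'^{\,l},\label{edge}\\
c\,\psi\,e^{-f(\psi)}&=\sum_{d\ge1}\eta_{2d}\,(2d-1)!!\,\psi^d,\label{vertex}
\end{align}
together with $e^{-\tilde t_0}=c$, where $f(\psi)=\sum_{k\ge1}\tilde t_k(2\psi)^k$. By \eqref{bk}, the same integral gives
\[
\sqrt{\mu/\pi}\int_\gamma e^{-\mu\zeta^2}d\xi_d=2(-1)^d\mu^{d+1}-2\sum_k\hat B_{k,d}\,\mu^{-k},
\]
so \eqref{mainL} follows from \eqref{main}.

By \eqref{euler}, we can absorb the prefactor $2^{d_{g,n}}$ by multiplying each edge by $2$ and each class of complex degree $k$ by $2^k$. Thus $V_n^{(g)}$ is the sum over graphs in which a leg carries \eqref{leg}, an edge carries \eqref{edge}, and a vertex carries $c^{\,2-2g_v-n_v}e^{\kappa_f}$.

\subsection{The Witten--Kontsevich recursion with a test function}

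Regard the $p_d$ as commuting variables. Define a linear map $\E$ on polynomials by grouping the points into vertices in all possible ways:
\[
\E(p_{d_1}\cdots p_{d_n})=\sum_{\substack{\text{partitions}\\ \text{of }\{1,\dots,n\}}}\ \prod_{\text{blocks }I}\ \sum_g(\hbar/c)^{2g-2+|I|}\langle p_I\rangle_g,\qquad \E(1)=1 .
\]
All other variables are scalars for $\E$. With $\partial_j=\partial/\partial p_j$, put
\[
\varphi=\frac{c\,\zeta^2}\hbar-\sum_{k\ge0}\frac{(2k+1)\,p_k}{\zeta^{2k+2}},\qquad D=\sum_{j\ge0}\zeta^{2j}\partial_j .
\]

\begin{lemma}\label{lemtest}
For every polynomial $P$ in the $p_d$,
\begin{equation}\label{test}
\E\Big(\varphi^2P-2\varphi\,DP+D^2P+\frac{P}{4\zeta^2}\Big)=O(\zeta^2).
\end{equation}
\end{lemma}

\begin{proof}
Only even powers of $\zeta$ occur. For $d\ge0$, the vanishing of the coefficient of $\zeta^{-2d}$ reads
\begin{multline*}
\frac c\hbar(2d+1)\,\E(p_dP)=\E\Big(\sum_j(2d+2j-1)\,p_{d+j-1}\,\partial_jP\\
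+\frac12\sum_{k+l=d-2}(2k+1)(2l+1)\,p_kp_lP+\frac{\delta_{d,0}}2\,\partial_0^2P+\frac{\delta_{d,1}}8\,P\Big).
\end{multline*}
For a monomial $P$, this is theorem \ref{thWK} applied to the block containing the extra factor $p_d$. The points $p_k,p_l$ lie either in one block or in two, and the last two terms account for the exceptional blocks $\langle p_0^3\rangle_0$ and $\langle p_1\rangle_1$.
\end{proof}

Give $p_d$ degree $2d+1$, $\hbar$ degree $3$, and all other variables degree $0$. A nonzero bracket has $\sum_i(2d_i+1)=3(2g-2+n)$, so $\E$ preserves degree. The identity just proved is homogeneous. Hence $\E$ and \eqref{test} extend to series $P$ with finitely many terms in each degree.

\subsection{Introducing the spectral curve}\label{secQ}

Fix points $z_1,\dots,z_n\ne a$ and commuting variables $\epsilon_1,\dots,\epsilon_n$ with $\epsilon_i^2=0$. Put
\begin{equation}\label{Q}
X(z)=-\sum_{d\ge0}b_{2d}(z)\,p_d,\qquad
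Q=\sum_i\epsilon_iX(z_i)+\frac12\sum_{k,l\ge0}B_{2k,2l}\,p_kp_l-\frac1\hbar\sum_{d\ge2}\eta_{2d}\,p_d .
\end{equation}
The terms of $Q$ have positive degree, with finitely many in each degree. So $e^Q$ is an allowed test function, and $\E(e^Q)=1+O(\hbar)$. Write $\av P=\E(Pe^Q)/\E(e^Q)$. Below, the coefficient of each power of $\hbar$ is a formal Laurent series in $\zeta$.

The function $Q$ is chosen so that its expansion gives the graphs \eqref{graphs}. With $\epsilon_I=\prod_{i\in I}\epsilon_i$, and with sums over stable terms only, we have
\begin{equation}\label{moments}
\begin{aligned}
\av{X(z)}&=\sum_{g,I}\hbar^{2g-1+|I|}\,\epsilon_I\,V^{(g)}_{1+|I|}(z,z_I),\\
\av{X(z)X(z')}-\av{X(z)}\av{X(z')}&=\sum_{g,I}\hbar^{2g+|I|}\,\epsilon_I\,V^{(g)}_{2+|I|}(z,z',z_I).
\end{aligned}
\end{equation}
Indeed, expand the exponentials of the three sums in $Q$. The first supplies a set $I$ of legs \eqref{leg}. The second supplies $m$ edges \eqref{edge}, with the factor $1/(2^mm!)$. The third supplies $r$ extra points, with the factor $1/r!$, and by \eqref{vertex} each of them carries $(c/\hbar)\,\psi(1-e^{-f(\psi)})$. The map $\E$ then groups all points into vertices.

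A vertex with $n_v$ legs and half-edges and $r_v>0$ extra points vanishes unless $r_v\le3g_v-3+n_v$, because each extra point carries $O(\psi^2)$. So every contributing vertex is stable without its extra points. Distributing these points turns $1/r!$ into $\prod_v1/r_v!$, and by \eqref{kappa2} the sum over $r_v$ gives the vertex weight $(\hbar/c)^{2g_v-2+n_v}e^{\kappa_f}$. The factorials split in the same way among connected components, so the components containing neither $z$ nor $z'$ factor out as $\E(e^Q)$. The legs $z,z'$ lie either in one component or in two, and \eqref{euler} gives the powers of $\hbar$. This proves \eqref{moments}.

\subsection{The chain rule}\label{secchain}

Take $P=e^Q$ in \eqref{test}. Since $D$ is a derivation, we get
\begin{equation}\label{chain}
\av{(\varphi-DQ)^2}+D^2Q+\frac1{4\zeta^2}=O(\zeta^2).
\end{equation}
From \eqref{Q} we read off $D^2Q=B_{0,0}+O(\zeta^2)$ and
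\[
\varphi-DQ=\frac1\hbar\sum_{d\ge1}\eta_{2d}\,\zeta^{2d}+\sum_{i,d}\epsilon_i\,b_{2d}(z_i)\,\zeta^{2d}
-\sum_dp_d\Big(\frac{2d+1}{\zeta^{2d+2}}+\sum_lB_{2d,2l}\,\zeta^{2l}\Big).
\]
By \eqref{bk}, this is exactly the even part of $Y(z)/d\zeta$, where
\[
Y(z)=\frac1\hbar\,y(z)\,dx(z)+\sum_i\epsilon_i\,B(z,z_i)+X(z).
\]
The odd part of $Y(z)/d\zeta$ has no pole, so its square is $O(\zeta^2)$. Therefore
\[
\frac{Y(z)Y(\bar z)}{d\zeta^2}=-(\varphi-DQ)^2+O(\zeta^2),\qquad
\frac{B(z,\bar z)}{d\zeta^2}=-\frac1{4\zeta^2}-B_{0,0}+O(\zeta^2),
\]
the second because $B_{1,0}=B_{0,1}$. Thus \eqref{chain} says
\[
\av{Y(z)Y(\bar z)}+B(z,\bar z)=O(\zeta^2)\,d\zeta^2 .
\]
The terms $Y-X$ and $B(z,\bar z)$ are precisely the unstable terms left out of \eqref{moments}. So the coefficient of $\hbar^{2g-2+n}\epsilon_1\cdots\epsilon_n$ is
\begin{equation}\label{loop}
V^{(g-1)}_{n+2}(z,\bar z,J)+\sum_{h=0}^g\sum_{I\subset J}V^{(h)}_{1+|I|}(z,I)\,V^{(g-h)}_{1+n-|I|}(\bar z,J\setminus I)=O(\zeta^2)\,d\zeta^2 .
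\end{equation}
The left hand side is the bracket in \eqref{TR}, without the prime.

\subsection{The residue}\label{secres}

Let $2g-1+n>0$ and $\omega(z)=V^{(g)}_{n+1}(z,J)$. This is a finite linear combination of the $b_{2d}(z)$, so $\omega(z)+\omega(\bar z)=O(\zeta)\,d\zeta$ by \eqref{bk}. Since $dx=2\zeta\,d\zeta$, the two terms of \eqref{loop} that contain $V_1^{(0)}$ add up to
\[
-(y(z)-y(\bar z))\,dx(z)\,\omega(z)+O(\zeta^2)\,d\zeta^2 .
\]
Multiply \eqref{loop} by $K(z_0,z)$ and take the residue at $a$. The pole of $K$ is at most simple, so the $O(\zeta^2)$ terms drop out. The right hand side of \eqref{TR}, with $V$ in place of $W$, is therefore
\[
\Res_{z\to a}\ \frac{\omega(z)}2\int_{\bar z}^zB(z_0,\cdot)
=\sum_kb_{2k}(z_0)\Res_{z\to a}\frac{\zeta^{2k+1}}{2k+1}\,\omega(z)=\omega(z_0).
\]
The last step uses $\Res\zeta^{2k+1}b_{2d}=(2k+1)\,\delta_{k,d}$. Hence the $V_n^{(g)}$ satisfy the recursion that defines the $W_n^{(g)}$, with the same initial values. This proves \eqref{main} for $n\ge1$.

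\subsection{The invariants $F_g$}\label{secFg}

Let $g\ge2$. By \eqref{bk}, $\Res\Phi\,b_{2d}=\eta_{2d}$, where $\eta_0=0$. By \eqref{leg} and \eqref{vertex}, $\Res\Phi\,W_1^{(g)}$ is thus the sum over graphs with one leg, which carries $-c\,\psi\,e^{-f(\psi)}$.

If the leg lies on a vertex of type $(0,3)$, the term vanishes, since $\psi=0$ there. Type $(1,1)$ cannot occur, since $g\ge2$. In all other cases, erasing the leg leaves a stable graph without legs and with a chosen vertex $v$, and each such pair arises once. By \eqref{kappa1} with $h=1$, the term is $-(2g_v-2+n_v)$ times the weight of this new graph. The sum over $v$ gives the factor $2-2g$, by \eqref{euler}. Hence $F_g=V_0^{(g)}$, and theorem \ref{thmain} is proved. \qed

\subsection{Proof of theorem \ref{thmulti}}\label{secmulti}

Take one set of variables $p_{a,d}$ for each branchpoint, and let $\E$ be the tensor product of the corresponding maps. Lemma \ref{lemtest} then holds in each set of variables. In \eqref{Q}, sum also over branchpoints, using the Taylor coefficients $B^{a,a'}_{k,l}$ of $B-\delta_{a,a'}\mathring B$ at $(a,a')$. Then \eqref{moments} holds for the graphs of theorem \ref{thmulti}. Near $a$, the expansion \eqref{bk} becomes
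\[
b_{a',k}(z)=\Big(\delta_{a,a'}\,\frac{k+1}{\zeta^{k+2}}+\sum_lB^{a',a}_{k,l}\,\zeta^l\Big)d\zeta ,
\]
so section \ref{secchain} gives \eqref{loop} at every $a$. In section \ref{secres}, the residue at $a$ returns the part of $\omega$ spanned by the $b_{a,2d}$. In section \ref{secFg}, it returns the terms with $a(v)=a$. Summing over $a$ concludes the proof. \qed

\section{Conclusion}

Eynard's formula is the Witten--Kontsevich recursion tested on $e^Q$, and the dependence on $y$ and on $B$ comes out of the same step \eqref{chain}. The proof needs no variational formula and no graph expansion of the recursion. It never expands $1/(y(z)-y(\bar z))$ or rewrites the recursion as a system of differential constraints. The symmetry of the $W_n^{(g)}$ and the shape of their poles are not used either, and they follow from \eqref{main}.

\appendix

\section{Two relations for $\kappa$ classes}

The first relation below is a form of the projection formula (compare \cite{AC} and \cite[Appendix A]{E1}). The second is due to \cite{KMZ,MZ}.

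\begin{lemma}
Let $2g-2+n>0$, let $\Psi$ be a polynomial in $\psi_1,\dots,\psi_n$, and let $f,h$ be power series with $f(0)=0$. Put $T(\psi)=\psi\,(1-e^{-f(\psi)})$. Then
\begin{align}
\big\langle\psi_{n+1}\,h(\psi_{n+1})\,e^{-f(\psi_{n+1})}\,e^{\kappa_f}\,\Psi\big\rangle_{g,n+1}&=\big\langle\kappa_h\,e^{\kappa_f}\,\Psi\big\rangle_{g,n},\label{kappa1}\\
\sum_{r\ge0}\frac1{r!}\Big\langle\Psi\prod_{j=1}^rT(\psi_{n+j})\Big\rangle_{g,n+r}&=\big\langle e^{\kappa_f}\,\Psi\big\rangle_{g,n}.\label{kappa2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{ACrel}, the class on the left of \eqref{kappa1} equals $\psi_{n+1}h(\psi_{n+1})\,\pi^*(e^{\kappa_f}\Psi)$. Pushing it forward by $\pi$ gives \eqref{kappa1}.

Next, put $T_s=\psi\,(e^{-sf}-e^{-f})$ and
\[
G(s)=\sum_{r\ge0}\frac1{r!}\Big\langle e^{s\kappa_f}\,\Psi\prod_{j=1}^rT_s(\psi_{n+j})\Big\rangle_{g,n+r}.
\]
The sum is finite because $T_s=O(\psi^2)$. We have $\partial_sT_s=-\psi fe^{-sf}$. By \eqref{kappa1} with $(sf,f)$ in place of $(f,h)$, the derivative of the factors $T_s$ in term $r+1$ cancels the derivative of $e^{s\kappa_f}$ in term $r$. Hence $G(0)=G(1)$, which is \eqref{kappa2}.
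\end{proof}

\end{document}
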